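# Varieties $n$-Covered by Rational Curves of Degree $2n-3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pirio and Trépreau [PT1] determined the projective varieties of maximal linear span in which $n$ general points are joined by a rational normal curve of degree $q$, except when $q=2n-3$. The same degree is the exceptional case in their solution of the Chern–Griffiths problem on webs of maximal rank. For $n=3$ the missing varieties were found by Pirio and Russo [PR].

We determine them for all $n\ge4$. They are parametrized by systems of $n-2$ commutative products which satisfy a mixed Cayley–Hamilton identity. Unless $n=5$ or $6$ they are fibred over a line, and in dimension three we obtain an explicit list.

We also show that for every $r\ge 2$ and $n\ge4$ there is a web of type $(r,n)$ which has maximal rank and is not algebraizable.

## §0 Introduction

In 1921, Bompiani [Bo] studied the characterization of projective varieties by the rational curves which they contain. Fix integers $r\ge2$, $n\ge2$ and $q\ge n-1$. Consider the irreducible complex projective varieties $X$ of dimension $r+1$ such that $n$ general points of $X$ lie on a rational normal curve of degree $q$ contained in $X$. Those whose linear span has the largest possible dimension form a class denoted by $\mathcal X_{r+1,n}(q)$.

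Such a variety is called *standard* if there is a birational map $X_0\dashrightarrow X$ from a variety of minimal degree $X_0\subseteq\mathbb P^{r+n-1}$ which takes the general curve $X_0\cap\mathbb P^{n-1}$ to a rational normal curve of degree $q$. Pirio and Trépreau [PT1] proved that all members of $\mathcal X_{r+1,n}(q)$ are standard if $q\neq 2n-3$. They left open the determination of $\mathcal X_{r+1,n}(2n-3)$, whose members span a projective space of dimension $(n-1)(r+2)-1$.

For $n=3$, Pirio and Russo [PR] solved this problem: apart from scrolls, the varieties are the twisted cubics $[1:x:x^\#:N(x)]$ over Jordan algebras of rank three. For $n\geq4$ only examples seem to be known. The non-standard ones that we are aware of are due to Pirio and Trépreau, and have either $n=4$, or $r=2$ and $n=5,6$.

To state our solution we need one definition. Let $J$ be a vector space of dimension $r+1$ with a distinguished vector $e\ne0$. Given a commutative bilinear product $\circ$ on $J$ with unit $e$, not necessarily associative, and a linear form $T$ with $T(e)=3$, put
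$$\sigma(x)=\tfrac12\big(T(x)^2-T(x\circ x)\big),\qquad x^\#=x\circ x-T(x)x+\sigma(x)e,\qquad N(x)=\tfrac13T(x\circ x^\#).$$
A *Cayley–Hamilton system of length $m\geq2$* consists of $m$ such pairs $(\circ_j,T_j)$ and $m$ linear forms $a_j$ on $J$, subject to the following conditions.

1. The numbers $t_j=a_j(e)$ are distinct.
2. For $i\ne j$, the hyperplane $W_{ij}=\ker(a_i-a_j)$ is closed under $\circ_i$ and $\circ_j$.
3. For $i\neq j$, all $w\in W_{ij}$ and all $h,l\in\{i,j\}$,
$$2\,w\circ_h(w\circ_lw)=T_h(w)\,w\circ_lw+T_l(w)\,w\circ_hw+\big(T_h(w\circ_lw)-T_h(w)T_l(w)\big)w.\tag{0-1}$$

**Theorem 0.1.** *Let $n\ge4$. Up to projective equivalence, the members of $\mathcal X_{r+1,n}(2n-3)$ are exactly the closures of the images of the rational maps*
$$\mathbb P(\mathbb C\oplus J)\ni[y:x]\longmapsto\left[\,y:x:\frac{x^{\#_j}}{y-a_j(x)}:\frac{N_j(x)}{(y-a_j(x))^2}\,\right]_{j=1,\dots,n-2}\tag{0-2}$$
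*associated to the Cayley–Hamilton systems of length $n-2$.*

For most $n$, these systems can be found by linear algebra. Let $W$ be a vector space of dimension $r$, and let $\Phi\subseteq S^2W^*$ be any space of quadratic forms. Let $\mathfrak g(\Phi)$ be the vector space of pairs $(S,\beta)$, where $S:W\to W$ is a quadratic map with components in $\Phi$, $\beta\in W^*$, and
$$df_w(S(w))=\beta(w)f(w)\qquad\text{for all }f\in\Phi.$$

**Theorem 0.2.** *Let $n\geq 4$. Choose distinct numbers $t_1,\dots,t_{n-2}$ and arbitrary elements $(S_j,\beta_j)\in\mathfrak g(\Phi)$, and put $D_j(w)=1+\beta_j(w)+\frac12\beta_j(S_j(w))$. Then*
$$(t,w)\longmapsto\left[\,1:t:w:\frac{w+S_j(w)}{t-t_j}:\frac{D_j(w)}{t-t_j}:\frac{D_j(w)}{(t-t_j)^2}\,\right]_{j=1,\dots,n-2}\tag{0-3}$$
*parametrizes a member of $\mathcal X_{r+1,n}(2n-3)$. If $n=4$ or $n\ge7$, every member is obtained in this way.*

The values $n=5,6$ are true exceptions, as the case of threefolds shows.

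**Theorem 0.3.** *For $n\ge4$, the class $\mathcal X_{3,n}(2n-3)$ consists of the following varieties.*

1. *The scrolls (0-3) with $S_j=0$ and arbitrary $\beta_j$.*
2. *The varieties (0-3) with $S_j(w)=\frac12\beta_j(w)w$ and arbitrary $\beta_j$.*
3. *The varieties (0-3) with $S_j(w)=f(w)v_j$ and $\beta_j(w)=df_w(v_j)$, where $f=w_1w_2$ or $f=w_1^2$, and the $v_j\in\mathbb C^2$ are arbitrary.*
4. *For $n=5$, the image of $\mathbb P^3$ under the cubics which are singular at a given point.*
5. *For $n=6$, the image of $\mathbb P^3$ under all cubics.*

The interest in this problem comes from web geometry. A *$d$-web of type $(r,n)$* consists of $d$ foliations of codimension $r$, in general position, on a germ of a manifold of dimension $rn$. An *abelian relation* is a $d$-tuple of $r$-forms with sum zero, one pulled back from each leaf space. The dimension of the space of abelian relations is the *rank* of the web. Chern and Griffiths [CG] bounded it by
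$$\sum_{h\ge0}\binom{r+h-1}{h}\max\big(0,\;d-(r+h)(n-1)-1\big).\tag{0-4}$$
An $r$-dimensional variety of degree $d$ in $\mathbb P^{r+n-1}$ defines by incidence a web on the Grassmannian of $(n-1)$-planes. A web is *algebraizable* if it is locally equivalent to one of these.

By [PT2], a web of maximal rank with $d>(r+1)(n-1)+2$ is defined by incidence with a hypersurface in a member of $\mathcal X_{r+1,n}(q)$, where $q=d-r(n-1)-2$. It is therefore algebraizable, except possibly when $n\ge3$ and $d=(r+2)(n-1)+1$. Theorem 0.1 supplies the ambient varieties for this last case. Moreover, the exception cannot be removed for any $n\ge4$.

**Theorem 0.4.** *For all $r\ge2$ and $n\ge4$, the class $\mathcal X_{r+1,n}(2n-3)$ contains a smooth variety which is not standard. There is a $d$-web of type $(r,n)$ with $d=(r+2)(n-1)+1$ which has maximal rank and is not algebraizable.*

Our setting resembles that of Chi and Schwachhöfer [CS]. They regard the moduli space $\mathcal Z$ of rational curves with normal bundle $\mathcal O(k)^r$ as a manifold with a $G$-structure. They then constrain this structure by means of the submanifolds $\mathcal Z_p$ of curves through a point $p$. For $r=k=2$, all that remains of the intrinsic torsion is a binary cubic.

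The same submanifolds appear here when we blow up points. Each $\mathcal Z_p$ is again a moduli space of this kind, with $k$ lowered by one, and in our situation the descent ends at a space of lines in $\mathbb P^{r+1}$. Descending in $n-1$ different ways gives $n-1$ projective charts. The products $\circ_j$ describe the transition maps, and like the torsion they obstruct flatness.

Lowering a normal bundle by blowing up is familiar from twistor theory. Its projective counterpart, tangential projection, is a basic tool in [PT1], and the comparison of two such projections is the first step of [PR]. The new step here is the comparison of three of them.

In §1, we translate the problem into one about germs along a rational curve and describe their moduli spaces. In §2, we study the identity (0-1) and give examples. In §3, we compare the charts and prove Theorem 0.1. In §4, we deduce Theorems 0.2 and 0.3. In §5, we return to the $G$-structure and prove Theorem 0.4. Finally, §6 sums up what is proved and what is not.

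## §1 Extremal germs and their moduli spaces

Let $M$ be a germ of a complex manifold of dimension $r+1$ along a smooth rational curve $C$. Suppose that the normal bundle is $\nu=\bigoplus\mathcal O(d_i)$ with all $d_i\ge k\geq1$. Let $L$ be a line bundle on $M$ of degree $2k-1$ on $C$, and put $V=H^0(M,L)$.

A section vanishing to order exactly $h$ along $C$ has a non-zero leading term in $H^0(C,S^h\nu^*\otimes L)$. This space is zero for $h\ge2$. Hence *no non-zero section vanishes to second order along $C$*, and
$$\dim V\le 2k+\sum_i\max(2k-d_i,0)\le k(r+2).\tag{1-1}$$

**Definition 1.1.** The triple $(M,C,L)$ is an *extremal germ of type $k$* if $\dim V=k(r+2)$. By (1-1), we then have $\nu\cong\mathcal O(k)^r$.

Since $H^1(\nu)=0$, Kodaira's theorem [K] shows that the curves near $C$ form a manifold $\mathcal Z$ with $T_C\mathcal Z=H^0(\nu)$. Writing $\nu=A\otimes\mathcal O(k)$ with $\dim A=r$, and $\mathcal V_k=H^0(\mathcal O(k))$, we get
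$$T_C\mathcal Z=A\otimes\mathcal V_k.\tag{1-2}$$
The same holds at nearby points, because $\mathcal O(k)^r$ is rigid. These decompositions come from the $G$-structure of [CS, §2], which for $r=2$ is called a $G_{1,k}$-structure there. The curves through $p\in C$ form a submanifold $\mathcal Z_p$ with tangent space $H^0(\nu(-p))$. For any $k+1$ distinct points $p_i\in C$, evaluation is an isomorphism
$$H^0(\nu)\xrightarrow{\ \cong\ }\bigoplus_i\nu_{p_i}.\tag{1-3}$$

**Proposition 1.2.** *Let $k=n-1$. A variety $X$ of dimension $r+1$ belongs to $\mathcal X_{r+1,n}(2n-3)$ if and only if it is the Zariski closure of the image of an extremal germ of type $k$ under the map defined by $V$.*

*Proof.* Let $X$ belong to the class, and let $\tilde X$ be a desingularization. The strict transforms of the rational normal curves through general points are smooth rational curves in $\tilde X$. Some family of them, with $n$ marked points, dominates $\tilde X^n$. By generic smoothness, the map $H^0(\nu)\to\bigoplus_{i=1}^n\nu_{p_i}$ is onto for a general member $C$. Hence all $d_i\ge k$. The linear forms give $k(r+2)$ independent sections of the hyperplane bundle, so the germ of $\tilde X$ along $C$ is extremal.

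Conversely, for an extremal germ the restriction $V\to H^0(C,L)$ is onto. This remains true for nearby curves, whose images are thus rational normal curves of degree $2k-1$. By (1-3), the $n$-tuples of points lying on these curves contain an open subset of $M^n$. The set of $n$-tuples lying on a rational normal curve of degree $2k-1$ in $X$ is therefore Zariski dense in $X^n$. Being constructible, it contains a dense Zariski open set. ∎

**Lemma 1.3.** *Let $(M,C,L)$ be extremal of type $k\ge2$, and let $p\in C$. Let $M'$ be the germ of the blow-up of $M$ at $p$ along the strict transform of $C$, and let $E$ be the exceptional divisor. Then $(M',C,L-2E)$ is extremal of type $k-1$. Its sections are the elements of $V$ which vanish to second order at $p$.*

*Proof.* The new normal bundle is $\nu(-p)$, and $L-2E$ has degree $2k-3$. The sections vanishing to second order at $p$ form a space of dimension at least $(k-1)(r+2)$. Now apply (1-1). ∎

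The moduli space of $M'$ is $\mathcal Z_p$. The descent ends as follows.

**Lemma 1.4.** *An extremal germ of type $1$ is the germ of $\mathbb P^{r+1}$ along a line, with $L=\mathcal O(1)$.*

*Proof.* Equality in (1-1) means that $V$ maps onto $H^0(C,\mathcal O(1))$, with kernel isomorphic to $H^0(\nu^*\otimes L)=H^0(\mathcal O^r)$. So the map $M\to\mathbb P^{r+1}$ defined by $V$ embeds $C$ as a line and induces an isomorphism of normal bundles. ∎

We shall use the following classical result.

**Theorem** ([Ba], [HM]). *A meromorphic function on a connected neighborhood of a line in projective space is rational.*

## §2 The Cayley–Hamilton identity

Let $W$ be a vector space. For polynomial maps $f$ and $S$ defined on $W$, with $S$ taking values in $W$, we write $df(S)$ for $w\mapsto df_w(S(w))$.

Let $I$ be a finite set of positive integers. For each $h\in I$, let $S_h:W\to W$ be a quadratic map, $\beta_h$ a linear form and $\kappa_h$ a quadratic form. Put
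$$D_h=1+\beta_h+\kappa_h,\qquad g_h(w)=\frac{w+S_h(w)}{D_h(w)}.$$
Then $g_h$ is a local biholomorphism tangent to the identity at $0$.

Let $U_0$ be the space of affine functions on $W$, and let $U_h$ be spanned by $D_h$ and the components of $w+S_h(w)$. Then
$$U:=U_0+\sum_{h\in I}U_h=U_0\oplus\Phi,$$
where $\Phi$ is spanned by the $\kappa_h$ and the components of the $S_h$.

**Proposition 2.1.** *The following are equivalent.*

1. *For all $f\in U$ and $h\in I$, the function $f/D_h$ is a polynomial of degree at most two in $g_h$.*
2. *For all $h,l\in I$ we have $\kappa_h=\frac12\beta_h(S_h)$ and*
$$dS_h(S_l)=\beta_l\,S_h.\tag{2-1}$$

*Proof.* We begin with a calculation. Suppose that $dS(S)=\beta S$, and that $f$ is a quadratic form with $df(S)=\beta f$. Differentiating the last equation along the vector field $S$ gives
$$2f(S)+\beta^2f=\beta(S)f+\beta^2f.$$
Since $f(w+S)=f+df(S)+f(S)$, it follows that
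$$f(w+S)=\big(1+\beta+\tfrac12\beta(S)\big)f.\tag{2-2}$$

Assume (1), and let $f\in\Phi$. The polynomial in question has the same 2-jet at $0$ as $f$, so it equals $f$. Thus $f/D_l=f(g_l)$, that is,
$$f(w+S_l)=D_lf.$$
The terms of degree three give $df(S_l)=\beta_lf$. Taking for $f$ the components of $S_h$, we get (2-1). If $\Phi\ne0$, comparison with (2-2) gives $\kappa_l=\frac12\beta_l(S_l)$. If $\Phi=0$, both sides of this equation vanish.

Assume (2). Then $\Phi$ is spanned by the components of the $S_h$, so (2-2) gives $f/D_h=f(g_h)$ for all $f\in\Phi$. For $f\in U_h$, the function $f/D_h$ is affine in $g_h$. Since $U=U_h+\Phi$, this proves (1). ∎

Now let $J=\mathbb Ce\oplus W$, and write $x=ue+w$. Consider the pairs $(\circ,T)$ as in §0 for which $W$ is closed under $\circ$. They correspond bijectively to the pairs $(S,\beta)$ by
$$\beta=T|_W,\qquad S(w)=\beta(w)w-w\circ w.\tag{2-3}$$

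**Lemma 2.2.** *Under (2-3), the identity (0-1) becomes (2-1). If $dS(S)=\beta S$, then*
$$N=uD,\qquad x^\#=De-uw-S(w),\qquad\text{where }D=u^2+u\beta+\tfrac12\beta(S).\tag{2-4}$$
*In this case $T=dN_e$, $\sigma(x)=dN_x(e)$, and the differential of $\#$ at $e$ is $x\mapsto T(x)e-x$. In particular, $N$ and $\#$ determine $(\circ,T)$.*

*Proof.* We have
$$dS_w(v)=\beta(v)w+\beta(w)v-2\,w\circ v.$$
Taking $S=S_h$ and $v=S_l(w)$ turns (2-1) into (0-1).

Next, $x\circ x=u^2e+(2u+\beta)w-S$ and $T(x)=3u+\beta$. Hence $\sigma=3u^2+2u\beta+\frac12\beta(S)$, which gives the formula for $x^\#$. If $dS(S)=\beta S$, then $w\circ S=\frac12\beta(S)w$, and therefore $x\circ x^\#=uD\,e$. This proves (2-4). The remaining formulas follow by differentiation. ∎

**Examples 2.3.** Each of the following satisfies (2-1), for any number of indices.

1. $S_j=0$ with arbitrary $\beta_j$.
2. $S_j=\frac12\beta_j(w)w$ with arbitrary $\beta_j$.
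3. $S_j=f(w)v_j$ and $\beta_j=df_w(v_j)$, for a quadratic form $f$ and vectors $v_j\in W$.
4. $W=W'\oplus W''$ and $\beta_j=0$, with arbitrary quadratic maps $S_j:W'\to W''$.
5. $W$ is the space of $2\times s$ matrices, $w\circ_jw=wy_jw$ and $T_j(w)=\operatorname{tr}(wy_j)$, for arbitrary $s\times2$ matrices $y_j$.

In (5), the identity (0-1) follows from the polarized Cayley–Hamilton theorem for the $2\times2$ matrices $wy_h$ and $wy_l$. This explains our terminology. Examples (3) and (5) are taken from the theory of Jordan pairs [L], where the maps $g_j$ appear as quasi-inverses.

## §3 Normal forms of extremal germs

Let $(M,C,L)$ be extremal of type $k=n-1\ge3$. Put $m=k-1$, and fix distinct points $p_0,\dots,p_m\in C$.

Let $M_j$ be the germ obtained by blowing up all of these points except $p_j$. Let $V_j\subseteq V$ consist of the sections which vanish to second order at every $p_i$ with $i\ne j$. We write $E_i$ for the exceptional divisor over $p_i$ in any of these germs.

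By Lemmas 1.3 and 1.4, $M_j$ is the germ along a line of a projective space $\mathbb P_j$ of dimension $r+1$. On it we have $\mathcal O(1)=L-2\sum_{i\ne j}E_i$, and $V_j$ is the space of linear forms. Now $V_j$ maps isomorphically onto the 1-jets of $L$ at $p_j$, while the other $V_i$ map to zero. Counting dimensions, we get
$$V=V_0\oplus\dots\oplus V_m.\tag{3-1}$$

Choose homogeneous coordinates $(y,x)\in\mathbb C\oplus J$ on $\mathbb P_0$ such that $p_0=[1:0]$ and $C=\{x\in\mathbb Ce\}$. We regard the elements of $V$ as meromorphic sections of $\mathcal O(1)$ on $M_0$. By the theorem quoted in §1, they are rational functions of $(y,x)$, homogeneous of degree one.

Parts (1) and (2) of the next lemma adapt the argument of [PR] for $n=3$.

**Lemma 3.1.**

1. *For $i\ne j$, the divisor $E_i$ is part of a hyperplane of $\mathbb P_j$. In $\mathbb P_0$ it has an equation $\ell_i:=y-a_i(x)=0$, and the numbers $t_i=a_i(e)$ are distinct.*
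2. *For $j\ge1$ there are a cubic form $N_j$ on $J$ with $N_j(e)=1$ and an $(r+1)$-dimensional space $Q_j$ of quadratic forms on $J$ such that*
$$V_j=\mathbb C\,\frac{N_j}{\ell_j^2}\oplus\frac{Q_j}{\ell_j}.$$
*An element of $Q_j$ is determined by its differential at $e$. The section $N_j/\ell_j^2$ generates $L$ at $p_j$. As $f$ runs through a basis of $Q_j$, the functions $\ell_jf/N_j$ are coordinates on $M$ centered at $p_j$.*
3. *For distinct $i,j\ge1$, the form $a_i-a_j$ divides $N_j$, and the quotient $f$ lies in $Q_j$. The hyperplane $E_i\subseteq\mathbb P_j$ is defined by the section $f\ell_i/\ell_j^2$.*

*Proof.* (1) Take an element of $V_i$ which does not vanish at $p_i$, and regard it as a rational section of $\mathcal O(1)$ on $\mathbb P_j$. Near the line $C$ its polar set is exactly $E_i$, which meets $C$ transversally at one point. Its reduced polar divisor therefore has degree one. In $\mathbb P_0$, the hyperplanes so obtained meet $C$ at distinct points, all different from $p_0$.

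(2) The elements of $V_j$ have poles only along $E_j$, of order at most two, and they vanish to second order at $p_0$. Those which vanish at $p_j$ have at most a simple pole. So they have the form $f/\ell_j$, where $f$ is a quadric singular at $p_0$, that is, a quadratic form in $x$. If $df_e=0$, then the section vanishes to second order along $C$, and hence is zero.

The element of $V_j$ which defines the hyperplane $E_0\subseteq\mathbb P_j$ vanishes to third order at $p_0$, and does not vanish at $p_j$. It is therefore $N_j/\ell_j^2$, where $N_j$ is a cubic form in $x$ with $N_j(e)\ne0$. The functions $\ell_jf/N_j$ are affine coordinates of $\mathbb P_j$, and $M_j$ coincides with $M$ near $p_j$.

(3) The element of $V_j$ which defines $E_i\subseteq\mathbb P_j$ does not vanish at $p_j$. Up to a factor it is $(N_j-\ell_jf)/\ell_j^2$ with $f\in Q_j$. As $M_0$ and $M_j$ coincide near $E_i\cap C$, the numerator vanishes for $y=a_i(x)$. Hence $N_j=(a_i-a_j)f$, and the numerator equals $-f\ell_i$. ∎

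Fix distinct $i,j\ge1$. Put $W=\ker(a_i-a_j)$ and write $x=ue+w$. By Lemma 3.1, for $h\in I=\{i,j\}$ we have
$$N_h=uD_h,\quad D_h=u^2+u\beta_h(w)+\kappa_h(w),\quad Q_h=\big\langle D_h,\ \text{components of }uw+S_h(w)\big\rangle\tag{3-2}$$
for some $\beta_h,\kappa_h,S_h$. Indeed, the elements of $Q_h$ which vanish at $e$ form an $r$-dimensional space, and taking the differential at $e$ maps it isomorphically onto $W^*$.

In the affine chart $u=1$ we use the coordinates $w$ and $t=y-a_i(w)=y-a_j(w)$. Then $\ell_h=t-t_h$. In the notation of §2, the coordinates on $M$ at $p_h$ and the generator of $L$ there are
$$\big(\ell_h,\ \ell_h\,g_h(w)\big)\qquad\text{and}\qquad D_h/\ell_h^2.\tag{3-3}$$

The next lemma uses only the formulas (3-2) and (3-3), and the description of the spaces $V_0,V_i,V_j$ as spaces of rational functions. We shall apply it in both directions.

**Lemma 3.2.** *All elements of $V_0+V_i+V_j$ are holomorphic sections of $L$ at $p_j$ if and only if $f/D_j$ is a polynomial of degree at most two in $g_j$ for every $f\in U=U_0+U_i+U_j$.*

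*Proof.* For $V_j$ and $U_j$ both conditions are automatic. The space $V_0$ is spanned by $U_0$ and $t$, and $V_i$ is spanned by $U_i/\ell_i$ and $D_i/\ell_i^2$. At $p_j$, the function $t=\ell_j+t_j$ is holomorphic and $\ell_i$ is a unit.

So the first condition says that $\ell_j^2f/D_j$ is a holomorphic function of $\ell_j$ and $\zeta=\ell_jg_j$ for all $f\in U_0+U_i$. Expand $f/D_j=\sum_dP_d(g_j)$, where $P_d$ is homogeneous of degree $d$. Then
$$\ell_j^2f/D_j=\sum_d\ell_j^{2-d}P_d(\zeta),$$
which is holomorphic exactly if $P_d=0$ for $d\ge3$. ∎

**Theorem 3.3.** *For every extremal germ of type $k\ge3$, the map defined by $V$ has the form (0-2) for a Cayley–Hamilton system of length $k-1$.*

*Proof.* For each pair $i\ne j$, apply Lemma 3.2 at $p_i$ and at $p_j$. By Proposition 2.1, we get $\kappa_h=\frac12\beta_h(S_h)$, and (2-1) holds for $h,l\in\{i,j\}$. Define $(\circ_j,T_j)$ by (2-3). By Lemma 2.2, its cubic form is $N_j$, and the components of $\#_j$ span $Q_j$.

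We must check that $(\circ_j,T_j)$ does not depend on $i$. The differential of $\#_j$ at $e$ is determined by $N_j$. Elements of $Q_j$ are determined by their differentials at $e$. So $\#_j$ does not depend on $i$, and by Lemma 2.2 neither does $(\circ_j,T_j)$.

Thus the triples $(\circ_j,T_j,a_j)$ form a Cayley–Hamilton system. The formula (0-2) follows from (3-1) and Lemma 3.1. ∎

**Theorem 3.4.** *Every Cayley–Hamilton system of length $m\geq 2$ arises from an extremal germ of type $k=m+1$.*

*Proof.* Let $C$ be the line $\{x\in\mathbb Ce\}$ in $\mathbb P(\mathbb C\oplus J)$. Put $\ell_j=y-a_j(x)$, and let $Q_j$ be spanned by the components of $\#_j$. Let $V_0$ be the space of linear forms, and define $V_j$ by the formula in Lemma 3.1. By Lemma 2.2, the equations (3-2) hold for each pair $i\ne j$, with $\kappa_h=\frac12\beta_h(S_h)$.

Consider the $J$-valued map
$$\psi_j=\ell_j\,x^{\#_j}/N_j.$$
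For any choice of $i\ne j$, it equals $\ell_je-\ell_jg_j(w)$ in the chart $u=1$. Since $(\ell_j,g_j)$ are local coordinates along $C$, the map $\psi_j$ is a standard chart of the blow-up of $0\in J$ near the point $c_j=C\cap\{\ell_j=0\}$.

Choose small disjoint discs $\Delta_j\subseteq C$ centered at the points $c_j$. Use $\psi_j$ to glue a neighborhood of the disc $\psi_j(\Delta_j)$ in $J$ to a neighborhood of $C\setminus\bigcup\frac12\Delta_j$ in $\mathbb P(\mathbb C\oplus J)$. This gives a germ $M$ along $C$, with points $p_j$ corresponding to $0\in J$. Its normal bundle is
$$\mathcal O(1)^r\otimes\mathcal O(c_1+\dots+c_m)=\mathcal O(k)^r.$$
Define $L$ by gluing $\mathcal O(1)$ to the trivial bundle on the $j$-th piece, with $N_j/\ell_j^2$ as generator. Then $L$ has degree $1+2m=2k-1$ on $C$.

By Proposition 2.1 and Lemma 3.2, applied to all pairs, every element of $V_0+\dots+V_m$ is holomorphic at each of $p_1,\dots,p_m$. These elements have no other poles along $C$. The sum is direct, since each non-zero element of $V_j$ has a pole along $\ell_j=0$ and no other. So $L$ has $k(r+2)$ independent sections, and the germ is extremal. ∎

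The image of (0-2) has dimension $r+1$, since it projects birationally onto $\mathbb P(\mathbb C\oplus J)$. Hence Proposition 1.2 and Theorems 3.3 and 3.4 prove Theorem 0.1.

## §4 Fibrations and threefolds

We regard $a_1,\dots,a_m$ as points of the affine space $J^*$, and call the system *collinear* if they lie on a line. Put
$$\lambda_{ij}=\frac{a_i-a_j}{t_i-t_j}.$$

**Proposition 4.1.** *If a Cayley–Hamilton system is not collinear, then $m=3$ or $m=4$, and $a_1,\dots,a_m$ are affinely independent.*

*Proof.* Since $W_{ij}$ is closed under $\circ_j$ and $e$ is a unit, $\lambda_{ij}$ is a homomorphism $(J,\circ_j)\to\mathbb C$. By (2-4) it divides $N_j$. Distinct unital homomorphisms to $\mathbb C$ are linearly independent; Dedekind's proof of this does not use associativity.

Suppose that three of the points, $a_i,a_j,a_l$, lie on a line, and choose $a_h$ off this line. Then $\lambda_{hi},\lambda_{hj},\lambda_{hl}$ are distinct and linearly dependent, which is impossible. So no three of the points are collinear. The forms $\lambda_{12},\dots,\lambda_{1m}$ are then distinct, hence independent, and they all divide the cubic $N_1$. Thus $m\le4$. ∎

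*Proof of Theorem 0.2.* In a collinear system, all $W_{ij}$ are equal to one hyperplane $W$. After replacing $y$ by $y-a_1(w)$, we have $a_j=t_ju$. By Lemma 2.2, such a system amounts to distinct numbers $t_j$ and pairs $(S_j,\beta_j)$ satisfying (2-1) for all indices.

These equations hold whenever all pairs lie in one space $\mathfrak g(\Phi)$. Conversely, they imply that all pairs lie in $\mathfrak g(\Phi)$, where $\Phi$ is spanned by the components of the $S_j$. Setting $u=1$ and $y=t$ in (0-2) and using (2-4), we obtain (0-3). By Proposition 4.1, every system is collinear if $n=m+2$ is neither $5$ nor $6$. ∎

Collinearity has a geometric meaning, which shows that it does not depend on the points $p_j$.

**Proposition 4.2.** *The system of an extremal germ is collinear if and only if there is a holomorphic map $M\to\mathbb P^1$ of degree one on $C$. Such a map equals $t$ up to a Möbius transformation. The restriction of $V$ to its general fibre has dimension $r+1+\dim\Phi$, where $\Phi$ is spanned by the components of the $S_j$.*

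*Proof.* If the system is collinear, then $t=y/u$ is such a map on $M_0$, and it descends to $M$ by (3-3).

Conversely, such a map lifts to a rational function on $\mathbb P_0$. It has no point of indeterminacy on the line $C$ and has degree one there, so it is a quotient of linear forms. It is constant on each $E_j$, so all the $\ell_j$ belong to the corresponding pencil. This proves the first two statements.

For fixed general $t$, the components of (0-3) span $U_0\oplus\Phi$. ∎

For the rest of this section, $r=2$.

**Lemma 4.3.** *If $\dim W=2$, every solution of (2-1) is one of the Examples 2.3 (1), (2), (3).*

*Proof.* Let $\Phi$ be spanned by the components of the $S_j$. If $\Phi=0$, we have (1). If $\Phi=\mathbb Cf$ with $f\neq0$, then $S_j=fv_j$, and $df(S_j)=\beta_jf$ gives $\beta_j=df_w(v_j)$.

If $\Phi$ contains independent forms $f_1,f_2$, then the vector field $S_j$ annihilates $f_1/f_2$. This is a non-constant function of $w_1/w_2$, so $S_j=\gamma_j(w)w$ for a linear form $\gamma_j$. Then $df_1(S_j)=2\gamma_jf_1$, and hence $\beta_j=2\gamma_j$. ∎

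**Proposition 4.4.** *Suppose that $r=2$ and that the system is not collinear. For a suitable choice of the points $p_j$, there are homogeneous coordinates $\ell_1,\dots,\ell_4$ on $\mathbb P_0$, the first $m$ of which are those of §3, with the following property. For $1\le j\le m$, the cubic $N_j$ is a multiple of $\prod_{i\ne j}(\ell_j-\ell_i)$, and $Q_j$ is spanned by the products of two of these three factors.*

*Proof.* If $m=4$, this follows from Proposition 4.1 and Lemma 3.1 (3). Let $m=3$. Then
$$N_j=\lambda_{ij}\lambda_{jl}\,\mu_j\qquad\text{for }\{i,j,l\}=\{1,2,3\},$$
where $\mu_j$ is a linear form with $\mu_j(e)=1$.

*Step 1: one pair of indices.* Work on $W=W_{12}$, and let $s$ be the restriction of $a_3-a_1$ to $W$. For $h=1,2$ we have $\lambda_{h3}=u+c_hs$ with $c_h=1/(t_3-t_h)$. Write $\mu_h=u+\rho_h(w)$, so that $\beta_h=c_hs+\rho_h$. As $\lambda_{h3}$ is a homomorphism for $\circ_h$, we have $s(w\circ_hw)=c_hs^2$. Therefore
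$$s(S_h)=s\rho_h.$$

Now apply Lemma 4.3 to the indices $1,2$. In Example (1) we get $\rho_h=0$, and in Example (2) we get $\rho_h=c_hs$. In Example (3), either $\rho_1=\rho_2=0$, or $f=s\omega$ for a linear form $\omega$. In the latter case $\rho_h=s(v_h)\omega$, and the formula for $\beta_h$ gives $\omega(v_h)=c_h$. If $\omega$ is a multiple of $s$, this again means $\rho_h=c_hs$. So one of the following holds.

* (a) $\mu_1=\lambda_{13}$ and $\mu_2=\lambda_{23}$.
* (b) $\mu_1=\mu_2=\lambda_{12}$.
* (c) $\rho_1$ and $\rho_2$ are multiples, not both zero, of a form $\omega$ independent of $s$.

In case (c), the $\omega$-component of $uw+S_h$ is $\omega\lambda_{h3}$. It follows that
$$\lambda_{12}\lambda_{h3}=D_h-\rho_h\lambda_{h3}\in Q_h.\tag{4-1}$$

*Step 2: the choice of points.* Suppose that (c) occurs for no pair of indices. If (b) holds for $\{1,2\}$, then (a) must hold for $\{1,3\}$ and for $\{2,3\}$. This gives $\lambda_{23}=\mu_3=\lambda_{13}$, which is false. So (a) holds for all pairs, and then $\lambda_{13}=\mu_1=\lambda_{12}$, which is also false. Hence some $N_j$ has three independent factors.

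Up to a scalar, $N_1$ is the leading term at $p_0$ of the unique section which vanishes to third order at $p_0$ and to second order at $p_2$ and $p_3$. It therefore depends holomorphically on the four points. It has independent factors exactly if its partial derivatives are independent.

We have just seen that this holds for some ordered quadruple of distinct points of $C$. So it holds outside a proper analytic subset of the connected space of such quadruples. We choose $p_0,\dots,p_3$ so that it holds for every ordering of them. Then (c) holds for all pairs.

*Step 3: the fourth coordinate.* Let $z$ span the common kernel of the $\lambda_{ij}$, and rescale the $\mu_j$ so that $\mu_j(z)=1$. By (c), the forms $\mu_i$ and $\mu_j$ agree on $W_{ij}$. Thus $\mu_i-\mu_j=c_{ij}(\ell_i-\ell_j)$. Adding these equations cyclically shows that all $c_{ij}$ equal one constant $c$.

Suppose that $c=0$. By Lemma 3.1 (3), the section which vanishes to third order at $p_1$ and to second order at $p_0,p_3$ is $(\ell_2-\ell_3)\mu_2\ell_1/\ell_2^2$. Since $\mu_1=\mu_2$, its quotient by the generator $N_1/\ell_1^2$ depends only on $[\ell_1:\ell_2:\ell_3]$. It is therefore a function of
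$$\frac{\ell_1}{\ell_1-\ell_2}\quad\text{and}\quad\frac{\ell_1}{\ell_1-\ell_3},$$
which are two of the three coordinates at $p_1$. Its cubic term then involves only two variables, contrary to our choice of points.

Hence $c\ne0$. The form $\ell_4=\ell_j-\mu_j/c$ does not depend on $j$, and it completes $\ell_1,\ell_2,\ell_3$ to a basis. This gives the formula for $N_j$. The description of $Q_j$ follows from Lemma 3.1 (3) and (4-1). ∎

*Proof of Theorem 0.3.* The collinear systems give (1)–(3), by Lemma 4.3. In the situation of Proposition 4.4, substitute $\ell_i=1/\xi_i$ and multiply all sections by $\xi_1\xi_2\xi_3\xi_4$. Then $V_0$ is spanned by the squarefree cubic monomials. For $j\geq1$, the space $V_j$ is spanned by
$$\prod_{i\ne j}(\xi_i-\xi_j)\qquad\text{and}\qquad(\xi_a-\xi_j)(\xi_b-\xi_j)\,\xi_c,\quad\{a,b,c,j\}=\{1,2,3,4\}.$$
If $m=4$, these are $20$ independent cubics, so they span all cubics. If $m=3$, they are $16$ independent cubics of degree at most one in $\xi_4$, so they span all cubics singular at $[0:0:0:1]$.

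Conversely, six general points of $\mathbb P^3$ lie on a twisted cubic. So (5) belongs to the class, and by Lemma 1.3 so does (4). ∎

## §5 Non-flat structures and webs

Call a submanifold of $\mathcal Z$ an *$\alpha$-manifold* if each of its tangent spaces has the form $a\otimes\mathcal V_k$ with $0\ne a\in A$, in terms of (1-2). We say that $\mathcal Z$ is *$\alpha$-integrable at $C$* if every subspace $a\otimes\mathcal V_k$ of $T_C\mathcal Z$ is tangent to an $\alpha$-manifold.

This holds if the decomposition (1-2) is *flat*, that is, locally equivalent to the tensor decomposition of the tangent bundle of the Grassmannian of $(n-1)$-planes in $\mathbb P^{r+n-1}$. There the hyperplanes of a fixed $\mathbb P^n$ form an $\alpha$-manifold. By [PT1], a variety is standard if and only if this decomposition is flat.

**Proposition 5.1.** *If the moduli space of an extremal germ of type $k\ge3$ is $\alpha$-integrable at $C$, then $x\circ_jx\in\langle e,x\rangle$ for all $x\in J$ and all $j$. If the system is moreover collinear, then the space $\Phi$ spanned by the components of the $S_j$ is zero or has dimension at least $r$.*

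*Proof.* Consider the family of curves over an $\alpha$-manifold through $C$. Its evaluation map to $M$ has constant rank two and embeds $C$. The image is therefore a germ of a smooth surface $\Sigma$ along $C$, in which $C$ has normal bundle $a\otimes\mathcal O(k)$.

In the strict transform of $\Sigma$ in $\mathbb P_j$, the line $C$ has normal bundle $\mathcal O(1)$. By Kodaira's theorem, this surface contains the line joining any two of its points near two given points of $C$. It is therefore part of a plane.

In $\mathbb P_0$ this plane is $\{x\in\langle e,v\rangle\}$, and every $v\notin\mathbb Ce$ occurs as $a$ varies. The affine coordinates of $\mathbb P_j$ are $\ell_jx^{\#_j}/N_j$. Hence $\#_j$ maps $\langle e,v\rangle$ into a two-dimensional subspace. By Lemma 2.2, this subspace contains $e$ and $T_j(v)e-v$, so it is $\langle e,v\rangle$. It follows that $v\circ_jv\in\langle e,v\rangle$.

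In the collinear case, $S_j(w)$ is then proportional to $w$. So $S_j=\gamma_j(w)w$ for linear forms $\gamma_j$, and $\Phi=\sum_j\gamma_jW^*$. ∎

For $r=2$, the obstruction $x\mapsto e\wedge x\wedge(x\circ_jx)$ is a binary cubic on $J/\mathbb Ce$. This is the type of tensor to which [CS, Theorem 3.11] reduces the intrinsic torsion when $k=2$.

*Proof of Theorem 0.4.* Put $k=n-1$.

*The variety.* Let $\varepsilon\in\{0,1\}$ be congruent to $k$ modulo $2$. On $\mathbb P^1$, consider the bundle
$$\mathcal E=\mathcal O(-\varepsilon)\oplus\mathcal O^r\oplus\mathcal O(\varepsilon)$$
with the quadratic form $z_0z_\infty-f(w)$, where $f$ is non-degenerate. Let $X\to\mathbb P^1$ be the bundle of isotropic lines. Let $H$ be the dual of the tautological line bundle, let $F$ be the class of a fibre, and put $L=H+(k-1)F$. Then $X$ is smooth, $L$ is very ample, $h^0(L)=k(r+2)$, and $-K_X=rH+2F$.

Choose a vector $v$ with $f(v)=1$, and coprime binary forms $\varphi,\chi$ of degrees $(k-\varepsilon)/2$ and $(k+\varepsilon)/2$. Then $(\varphi^2,\varphi\chi v,\chi^2)$ defines an isotropic subbundle $\Lambda\cong\mathcal O(-k)$, and hence a section $C\subseteq X$ with $L\cdot C=2k-1$.

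The normal bundle of $C$ is $\operatorname{Hom}(\Lambda,\Lambda^\perp/\Lambda)$. The bundle $\Lambda^\perp/\Lambda$ is the sum of $v^\perp\otimes\mathcal O$ and a self-dual line bundle, so it is trivial. Thus the germ of $X$ along $C$ is extremal, and $X\in\mathcal X_{r+1,n}(2n-3)$.

The fibres of $X$ are quadrics spanning a $\mathbb P^{r+1}$. By Proposition 4.2, the system is collinear and $\dim\Phi=1$. The same applies to all curves near $C$. Since $r\ge2$, Proposition 5.1 shows that $\mathcal Z$ is nowhere $\alpha$-integrable. In particular, $X$ is not standard.

*The web.* The linear system $|L-K_X|=|(r+1)H+(k+1)F|$ has no base points outside the curve $\{z_0=0,\ w=0\}$, as one sees from the $(r+1)$-st powers of these coordinates. This curve has codimension $r\ge2$, so after a small deformation $C$ avoids it. A general section $\tau$ of $L-K_X$ then defines a hypersurface $Y$ which meets $C$ transversally in
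$$d=(2k-1)+(rk+2)=(r+2)k+1$$
points. The intersection points define submersions $y_1,\dots,y_d:\mathcal Z\to Y$, whose fibres are the submanifolds $\mathcal Z_p$ with $p\in Y$. By (1-3), any $n$ of them have independent differentials. So they define a $d$-web of type $(r,n)$.

*Its rank.* For $s\in H^0(L)$, the quotient $s/\tau$ is a meromorphic $(r+1)$-form with at most simple poles along $Y$. Let $\omega_s$ be its residue. Pull $s/\tau$ back to the universal curve $\mathcal Z\times\mathbb P^1$, and apply the residue theorem on the fibres. This gives
$$y_1^*\omega_s+\dots+y_d^*\omega_s=0.$$
If all terms vanish, then $s/\tau$ is holomorphic near $C$. It is then zero, because $K_X$ has negative degree on the curves of $\mathcal Z$, and these cover a neighborhood of $C$. So the rank is at least $k(r+2)$. For our value of $d$, the bound (0-4) equals $2k+rk$, and the rank is maximal.

*It is not algebraizable.* In an incidence web on the Grassmannian, the hyperplanes of a fixed $\mathbb P^n$ form an $n$-dimensional submanifold on which each of the $d$ submersions has rank one. As the $\mathbb P^n$ varies among those containing a given $(n-1)$-plane, the image of the differential of the first submersion takes every direction.

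Suppose that our web had such submanifolds, and let $B\subseteq A\otimes\mathcal V_k$ be a tangent space of one of them. Apply (1-3) to the first $n$ intersection points. It shows that $B$ is spanned by elements $b_i\otimes\pi_i$, $1\le i\le n$, where $\pi_i\in\mathcal V_k$ vanishes at all of these points except the $i$-th. No $\pi_i$ vanishes at the $(n+1)$-st point. Evaluation there has rank one on $B$, so the $b_i$ are proportional.

Thus these submanifolds are $\alpha$-manifolds, and $\mathcal Z$ is $\alpha$-integrable. This is a contradiction. ∎

## §6 Summary

Together with [PT1] and [PR], Theorem 0.1 gives a description of every class $\mathcal X_{r+1,n}(q)$. In Theorem 3.3, the only choices besides $C$ and the points $p_j$ were those of $e$ and of coordinates on $\mathbb P_0$. So the Cayley–Hamilton system is an invariant of the marked germ, up to isomorphism and substitutions $a_j\mapsto ca_j+a$ with $c\ne0$ and $a\in J^*$.

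**Remark.**

1. As for $n=3$, the answer in arbitrary dimension is a correspondence with algebraic structures, and not a finite list. By Example 2.3 (4), every space of quadratic forms occurs as $\Phi$ once enough variables are added.

2. For $n=5,6$ and $r\ge3$, the non-collinear systems are characterized by the identities of §0, but we have not solved these identities further. Such systems exist. An example with $n=5$ is $\mathbb P^2\times\mathbb P^3$, embedded in $\mathbb P^{23}$ by $\mathcal O(2,1)$. Five general points of it lie on a curve of bidegree $(2,3)$, which is a rational normal curve of degree $7$. No effective divisor has degree one on this curve, so by Proposition 4.2 the system is not collinear.

Two questions remain which we have not addressed. *Which Cayley–Hamilton systems give smooth varieties? For which of them does $|L-K_M|$ contain a divisor transverse to $C$?* By the argument of §5, each such divisor yields a web of maximal rank.
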